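\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\epsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\large\bf On the dispersionless Kadomtsev-Petviashvili equation in $n+1$ dimensions:
a proof of the breaking criterion for small data, and the breaking time to all orders in $3+1$ dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the dispersionless Kadomtsev-Petviashvili equation in $n+1$ dimensions with initial datum $\eps u_0$, where $u_0$ is any nonzero Schwartz function and $\eps$ is small. We prove that a gradient catastrophe occurs if and only if $n\le 3$, as predicted by Manakov and Santini. For $n=3$ we determine the breaking time up to a factor $1+O(\eps^N)$, for every $N$, with no genericity assumption on $u_0$. Its leading behaviour is $Ke^{1/(M\eps)}$. The constant $M$ is the predicted one, but the prefactor $K$, equal to $1$ in the formal theory, is given by an explicit quadratic correction to the wave profile and can be any positive number. The corrected profile describes the solution up to a relative distance from the breaking time that is any power of $\eps$. The proof of breaking combines the one-sided propagation of signals with the convexity of the nonlinearity.
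\end{abstract}

\section{Introduction}

Waves of small amplitude that travel close to a fixed direction, with negligible dispersion and dissipation, obey the $dKP_n$ equation
\beq\label{dKP}
(u_t+uu_x)_x+\Delta_\perp u=0,\qquad x\in\RR,\quad y\in\RR^{d},\quad d=n-1,
\eeq
where $\Delta_\perp$ is the Laplacian in $y$. It appears in transonic flow for $n=2$ \cite{Timman}, and for $n=3$ it is the Khokhlov-Zabolotskaya equation of acoustic beams \cite{ZK}. For $n=1$ it is the Riemann-Hopf equation, whose solution with localized datum $f$ breaks at time $1/m(f)$. Here and below $m(f)$ is the maximum of minus the derivative of $f$ in its first variable.

Manakov and Santini \cite{MS} studied the Cauchy problem $u(x,y,0)=\eps u_0(x,y)$ by formal matching, extending their inverse spectral analysis of the case $n=2$ \cite{MS0}. They used the variables
\beq\label{var}
w(\xi,\eta,t)=t^{d/2}u(x,y,t),\qquad \xi=x+\frac{|y|^2}{4t},\qquad \eta=\frac{y}{2t},
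\eeq
and the linear profile
\beq\label{G}
G=\cR u_0,\qquad (\cR f)(\xi,\eta)=\frac1{2\pi}\int_\RR\Big(\frac{k}{4\pi i}\Big)^{d/2}\hat f(k,k\eta)\,e^{ik\xi}\,dk ,
\eeq
where the power is the principal one. They concluded that $w$ follows the Riemann-Hopf flow with datum $\eps G$, in the time $2\sqrt t$ if $n=2$ and $\ln t$ if $n=3$, with relative error $O(1/t)$. With $M=m(G)$, the wave should then break at time $(2M\eps)^{-2}$ if $n=2$, at time $e^{1/(M\eps)}$ if $n=3$, and never if $n\ge4$. Santucci and Santini \cite{SS} extended the formal theory to higher nonlinearities. Breaking has also been studied numerically and asymptotically \cite{KR,GKE}, and blow-up is known for some solutions periodic in $x$ \cite{Roz}. We know of no published proof of the predictions of \cite{MS}.

The closest rigorous results concern quasilinear wave equations with small, compactly supported data on a spacelike plane. John and H\"ormander bounded the lifespan $T_\eps$ from below in terms of the radiation field \cite{John87,Hor}. Alinhac showed that their bound is attained when the relevant extremum of the radiation field is unique and nondegenerate \cite{Al1,Al2}. In that generic setting he also expanded $T_\eps$ completely for a model in two dimensions \cite{Al1}. Christodoulou described shock formation geometrically \cite{Chr}, and perturbations of plane waves are treated in \cite{SHLW}. Recently Klainerman, Wang, Yang and Yu found $\lim\eps\ln T_\eps$ for irrotational Euler flow in three dimensions with no nondegeneracy assumption \cite{KWYY}. Such a limit determines $T_\eps$ up to a factor $e^{o(1/\eps)}$.

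In this paper we prove the criterion of \cite{MS} and, for $n=3$, find $T_\eps$ itself, to all orders and for all data. All functions of space and time are real. We write $\|\cdot\|_s$ for the norm of $H^s(\RR^n)$, $|\cdot|_j$ for that of $W^{j,\infty}(\RR^n)$, and $H^\infty=\bigcap_s H^s$. As in \cite{MS}, the linear part of (\ref{dKP}) is solved by Fourier transform, so no zero mass condition is needed (see also \cite{MST}). The {\em breaking time} $T_\eps$ is the lifespan of the $H^\infty$ solution. If it is finite, then $\int_0^{T_\eps}|\nabla u|_0\,dt=\infty$.

\begin{theorem}\label{main}
Let $u_0\not\equiv0$ be a Schwartz function. Then $M>0$, and the following holds for all sufficiently small $\eps>0$.

\noindent{\rm (a)} If $n\ge4$, then $T_\eps=\infty$. There is a profile $\cG^\eps=\eps G+O(\eps^2)$ in $H^\infty$ such that $|w(t)-\cG^\eps|_1\le C\eps t^{-1/2}$ for $t\ge1$.

\noindent{\rm (b)} If $n=2$, then $T_\eps=(2M\eps)^{-2}(1+O(\eps^\alpha))$, with an absolute constant $\alpha>0$.

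\noindent{\rm (c)} If $n=3$, there are functions $G_1=G,G_2,G_3,\dots$ in $H^\infty$, constructed recursively from $u_0$, such that for every $N\ge1$
\beq\label{allorders}
\ln T_\eps=\frac1{m(\cG_N)}+O(\eps^{N-1}),\qquad \cG_N=\sum_{j=1}^N\eps^jG_j .
\eeq
In particular
\beq\label{K}
T_\eps=(K+o(1))\,e^{1/(M\eps)},\qquad K=\exp\Big(\frac1{M^2}\min_{\mathcal M}\partial_\xi G_2\Big),
\eeq
where $\mathcal M$ is the set on which $-G_\xi=M$. If $u_1$ solves the linearized equation with datum $u_0$, then
\beq\label{G2}
G_2=\lim_{t\to\infty}\Big[GG_\xi\ln t+\frac{\partial_\xi^2}{8\pi}\int_0^t\!\!\int_{\RR^2}u_1^2(\xi-\eta\cdot y+t'|\eta|^2,y,t')\,dy\,dt'\Big].
\eeq

\noindent{\rm (d)} Let $n=3$, and let $W_N$ solve $W=\cG_N(\xi-\lambda W,\eta)$. Given an integer $j\ge1$, put $N=4j+3$. There is $L$ such that, uniformly for $\eps^{-L}\le t\le(1-\eps^j)T_\eps$ and $\lambda=\ln t$,
\[
|w(t)-W_N(\lambda)|_1=O(\eps^j),\qquad t\max(-u_x)=\frac1{\ln(T_\eps/t)}+O(\eps^j).
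\]
\end{theorem}

Part (c) corrects the formal theory. Replacing $u_0(x,y)$ by $u_0(x/b,y/b)$ leaves $M$ unchanged and multiplies $K$ by $b$ (\S3.3). The predicted time $e^{1/(M\eps)}$ is therefore asymptotically right for exactly one member of each family of dilated data. The lack of a genericity assumption matters already for the Gaussian datum of \cite{MS}, for which $\mathcal M$ has two points.

The main step is Theorem \ref{stab}, which says that weak diffraction changes the Riemann-Hopf breaking time very little. Its proof does not follow the solution into the singularity. Signals travel only towards decreasing $x$, so the part of the wave ahead of the steepest point stays close to the Riemann-Hopf solution for a short time after that solution has broken elsewhere. We show that this violates an inequality of Hopf-Lax type \cite{Lax} satisfied by every smooth solution. The use of averaging and convexity to prove blow-up goes back to John \cite{John81} and Sideris \cite{Sid}; here the averaging is concentrated on two nearby lines, which makes it sharp. The method does not show that $u$ stays bounded up to $T_\eps$, nor does it give the shape of the singularity at $T_\eps$ itself, and we claim neither.

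In \S2 we write (\ref{dKP}) in the variables (\ref{var}). In \S3 we state Theorem \ref{stab} and deduce Theorem \ref{main} from it. In \S4 we prove Theorem \ref{stab}.

\section{The $dKP_n$ equation on the paraboloid}

Let $(k,l)$ be the Fourier variables dual to $(x,y)$ or to $(\xi,\eta)$. Put $D=\partial_\xi^{-1}\Delta_\perp$, and let $U(\theta)=e^{-\theta D}$ be the multiplier $e^{-i\theta|l|^2/k}$. All the equations below have the form
\beq\label{E}
h_\tau+a(\tau)hh_\xi+\theta'(\tau)Dh=0,
\eeq
with $a>0$ continuous and $\theta$ of class $C^1$. By a solution we mean that $p=U(-\theta)h$ is $C^1$ with values in $H^\infty$ and
\beq\label{Q}
p_\tau=-aQ_\theta(p,p),\qquad Q_\theta(f,g)=\tfrac12U(-\theta)\partial_\xi\big(U(\theta)f\cdot U(\theta)g\big).
\eeq
Equation (\ref{dKP}) is the case $a=1$, $\theta=t$.

The group $U$ is unitary on every $H^s$ and commutes with derivatives and frequency cutoffs. Hence $D$ drops out of all energy identities, and the standard local theory of the Riemann-Hopf equation (\cite{Majda}, Chapter 2) applies unchanged. Each datum in $H^\infty$ has a unique maximal solution, $\|h\|_0$ is conserved, and for integers $s\ge n+1$
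\beq\label{en}
\frac{d}{d\tau}\|h\|_s\le C_s\,a\,|\nabla h|_0\,\|h\|_s .
\eeq
The solution continues as long as $\int a|\nabla h|_0\,d\tau$ is finite. If $v$ solves (\ref{E}) with a remainder $r$ on the right, then $z=h-v$ satisfies
\beq\label{diff}
\frac{d}{d\tau}\|z\|_s\le C_s\,a\,(\|v\|_{s+1}+\|z\|_s)\|z\|_s+\|r\|_s .
\eeq
By (\ref{diff}) and the same estimate for difference quotients, on a compact interval of existence the solution depends smoothly, in every $H^s$, on any parameters on which the datum depends smoothly in $H^\infty$.

The first lemma shows that (\ref{var}) is an exact transformation. It uses the parabolic invariance found in \cite{MS} in the manner of Klainerman's vector fields \cite{Kl}, together with Dollard's factorization of the Schr\"odinger group \cite{Dol}.

\begin{lemma}\label{frame}
For small $\eps$ we have $T_\eps>1$, and $w$ is the solution of
\beq\label{weq}
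w_t+t^{-d/2}ww_\xi+\frac1{4t^2}Dw=0
\eeq
with maximal interval of existence $[1,T_\eps)$. Its profile is
\[
p(t)=U(1/4t)\,w(t)=\cR\,U(-t)u(t).
\]
The map $\eps\mapsto p(1)\in H^\infty$ is smooth near $0$, and $p(1)=\eps G+O(\eps^2)$.
\end{lemma}

\begin{proof}
Let $\cX$ be the space of $f$ such that $(y\partial_x)^\gamma f\in H^\infty$ for every multi-index $\gamma$. Equivalently, $S_\delta f=f(x+\delta\cdot y,y)$ is a smooth function of $\delta\in\RR^d$ with values in $H^\infty$. A Fourier computation shows that $U(\theta)S_\delta U(-\theta)$ is the substitution
\[
(x,y)\mapsto(x+\delta\cdot y-|\delta|^2\theta,\ y-2\theta\delta).
\]
This substitution respects products and $\partial_x$. So $S_\delta$ maps solutions of (\ref{Q}) to solutions. By smooth dependence on $\delta$, a solution of (\ref{Q}) starting in $\cX$ is continuous with values in $\cX$ throughout its life.

By Plancherel's theorem, $2^{d/2}\cR$ is unitary on $L^2$. Moreover
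\[
\cR\partial_x=\partial_\xi\cR,\qquad \cR\partial_{y}=\eta\partial_\xi\cR,\qquad \cR\,y\partial_x=-\partial_\eta\cR .
\]
Thus $\cR$ is an isomorphism of $\cX$. In particular $0\ne G\in H^\infty$, and so $M>0$.

Let $\cL_t$ be the map $u\mapsto w$ of (\ref{var}). After Fourier transform in $x$, the kernel of $U(t)$ is $(k/4\pi it)^{d/2}e^{ik|y-y'|^2/4t}$. Expanding the square at $y=2t\eta$ gives
\[
\cL_tU(t)=U(-1/4t)\,\cR .
\]
Also $\cL_t(uu_x)=t^{-d/2}ww_\xi$. Hence $\cR$ carries solutions in $\cX$ of (\ref{Q}) with $(a,\theta)=(1,t)$ bijectively to those with $(a,\theta)=(t^{-d/2},-1/4t)$. The two lifespans therefore agree. The remaining claims follow from smooth dependence on $(\eps,\delta)$ for $0\le t\le1$, near the zero solution.
\end{proof}

The operator $D$ is singular at $k=0$, so the last term of (\ref{weq}) cannot simply be treated as a small source. We use the following estimates instead.

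\begin{lemma}\label{mult}
For $|\theta|\le1$ and integers $s\ge0$,
\begin{align}
|(U(\theta)-1)f|_s&\le C_s|\theta|^{1/2}\|f\|_{s+n},\label{m1}\\
\|Q_\theta(f,g)-Q_0(f,g)\|_s&\le C_s|\theta|^{1/2}\|f\|_{s+n+1}\|g\|_{s+n+1}.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
The symbol of $U(\theta)-1$ is bounded by $\min(2,|\theta||l|^2/|k|)$, whose square has integral $8|\theta||l|^2$ in $k$. The Cauchy-Schwarz inequality, first in $k$ and then in $l$, gives (\ref{m1}). The same bound on the symbol gives $\|(U(\theta)-1)\partial_\xi f\|_s\le|\theta|\|f\|_{s+2}$. Writing $U=U(\theta)$, we have
\[
2U(Q_\theta-Q_0)(f,g)=\partial_\xi\big[(U-1)f\cdot Ug+f\cdot(U-1)g\big]-(U-1)\partial_\xi(fg).
\]
In the bracket we estimate the factors containing $U-1$ by (\ref{m1}) and the others in $H^{s+1}$. This proves (\ref{m2}).
\end{proof}

\section{The Cauchy problem for small and localized initial data}

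In this section constants may depend on $u_0$ and on the orders of the norms and expansions, but not on $\eps$ or $t$.

\subsection{The linear regime}

Let $I(t)=\int_1^t t'^{-d/2}dt'$. Use Lemma \ref{frame} and (\ref{en}), first with $s=n+1$ and then with any $s$. We find $\kappa>0$ such that the solution exists, with $\|w(t)\|_s\le C_s\eps$, as long as $\eps I(t)\le\kappa$. In this range (\ref{Q}) gives $\|p_t\|_s\le C_s\eps^2t^{-d/2}$. Together with (\ref{m1}), this yields
\beq\label{lin}
|w(t)-p(t)|_1\le C\eps t^{-1/2},\qquad \|p(t)-\eps G\|_s\le C_s\eps^2(1+I(t)).
\eeq
If $n\ge4$, then $I(\infty)\le2$, so this regime lasts forever. The profile $p(t)$ converges to a limit $\cG^\eps$, with $\|p(t)-\cG^\eps\|_s\le C_s\eps^2t^{-1/2}$. This proves Theorem \ref{main}(a).

\subsection{The nonlinear regime}

For $n=2,3$ a change of time reduces (\ref{weq}) to the problem
\beq\label{H}
h_\tau+hh_\xi+\theta'Dh=0,\qquad h(0)=g\in H^\infty,
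\eeq
where $\theta\in C^1[0,\infty)$ is nondecreasing, $\theta(0)=0$, and $\theta\le\Theta$ for a small number $\Theta>0$. Let $\tau_*$ be the lifespan of $h$. Let $W=g(\xi-\tau W,\eta)$ be the Riemann-Hopf solution with the same datum. The next two results hold for all $n\ge2$ and are proved in \S4.

\begin{proposition}\label{approx}
There is $q=q(n)$ with the following property. Suppose that $\Lambda\ge2$ and
\[
\|g\|_{3n+2}\le\Lambda,\qquad \tau_1\le\Lambda,\qquad 1-\tau_1m(g)\ge\Lambda^{-1},\qquad \Theta\le\Lambda^{-q}.
\]
Then $\tau_*>\tau_1$, and $|h-W|_1\le\Theta^{1/4}$ on $[0,\tau_1]$.
\end{proposition}

\begin{theorem}\label{stab}
There is $\alpha=\alpha(n)\in(0,1/2]$ with the following property. Suppose that $B\ge1$ and
\beq\label{hyp}
\|g\|_{3n+2}\le B,\qquad m(g)\ge\frac1B,\qquad -g_\xi\le\frac{m(g)}2\ \text{ where }|(\xi,\eta)|\ge B .
\eeq
Then there are $C,\Theta_0>0$, depending only on $n$ and $B$, such that
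\[
\Big|\tau_*-\frac1{m(g)}\Big|\le C\Theta^\alpha\qquad\text{whenever }\Theta\le\Theta_0 .
\]
\end{theorem}

Let $n=2$ or $3$. Choose a time $t_0$ and put
\beq\label{resc}
h=\frac w\eps,\quad g=\frac{w(t_0)}\eps,\quad \tau=\eps\big(I(t)-I(t_0)\big),\quad \theta=\frac1{4t_0}-\frac1{4t},\quad \Theta=\frac1{4t_0}.
\eeq
Since $I(\infty)=\infty$, this turns (\ref{weq}) into (\ref{H}). If $1/t_0$ and $\eps I(t_0)$ are below a small fixed constant, then (\ref{lin}) gives $|g-G|_1\le M/5$. As $G_\xi$ vanishes at infinity, (\ref{hyp}) then holds with $B$ independent of $\eps$ and $t_0$. Theorem \ref{stab} shows that $T_\eps<\infty$ and that
\beq\label{snap}
I(T_\eps)=I(t_0)+\frac1{m(w(t_0))}+O(\eps^{-1}t_0^{-\alpha}).
\eeq
For $n=2$ take $t_0=1/\eps$. Then $m(g)=M+O(\eps^{1/2})$ by (\ref{lin}), so $2\eps\sqrt{T_\eps}=1/M+O(\eps^\alpha)$. This is part (b).

For $n=3$ the admissible $t_0$ reach up to $e^{c/\eps}$, for some $c>0$. By (\ref{snap}), the steepest slope at such a time determines $T_\eps$ with an exponentially small relative error. To express $T_\eps$ through $u_0$, we take $t_0$ to be a power of $1/\eps$ and compute $w(t_0)$ by perturbation theory.

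\subsection{The breaking time in $3+1$ dimensions}

\paragraph{The corrected profile.} Put $\lambda=\ln t$, so that $p_\lambda=-Q_\theta(p,p)$ with $\theta=-e^{-\lambda}/4$. Let $p_j(\lambda)$ be the Taylor coefficients of $p$ in $\eps$, at fixed $\lambda$. Then $p_1=G$, $p_j(0)\in H^\infty$ by Lemma \ref{frame}, and
\[
p_j'=-\sum_{i=1}^{j-1}Q_\theta(p_i,p_{j-i}).
\]
We claim that there are polynomials $P_j(\lambda)$ of degree at most $j-1$, with coefficients in $H^\infty$, such that
\beq\label{poly}
P_j'=-\sum_{i=1}^{j-1}Q_0(P_i,P_{j-i}),\qquad \|p_j-P_j\|_s=O(e^{-\mu\lambda})
\eeq
for all $s$ and all $\mu<1/2$. Take $P_1=G$, and suppose the claim holds below $j$. By (\ref{m2}),
\[
e_j=p_j'+\sum_{i=1}^{j-1}Q_0(P_i,P_{j-i})
\]
is $O(e^{-\mu\lambda})$ in every $H^s$, for every $\mu<1/2$. So the claim holds for $j$ if we choose the initial value
\beq\label{Gj}
P_j(0)=G_j:=p_j(0)+\int_0^\infty e_j\,d\lambda .
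\eeq
This defines the functions $G_j$.

\paragraph{Proof of (\ref{allorders}).} Fix $N$ and a large $L\ge\max(3N,N/\alpha)$. Put $t_0=\eps^{-L}$ and $\lambda_0=\ln t_0$. On $[0,\lambda_0]$, the sums $\sum_{j\le N}\eps^jp_j$ and $\sum_{j\le N}\eps^jP_j$ are $O(\eps)$ in every $H^s$. They solve the equation for $p$ and the Riemann-Hopf equation respectively, with remainders $O(\eps^{N+1}\lambda_0^{N-1})$. At $\lambda=0$ the first differs from $p$ by $O(\eps^{N+1})$, and the second equals $\cG_N$.

Since $\eps\lambda_0\to0$, inequality (\ref{diff}) shows that the two sums stay within $O(\eps^{N+1}\lambda_0^N)$ of $p$ and of $W_N$ respectively. By (\ref{poly}) they differ from each other by $O(\eps^2t_0^{-1/3})$ at $\lambda_0$. Using (\ref{lin}) we obtain
\beq\label{match}
|w(t_0)-W_N(\lambda_0)|_1=O(\eps^{N+1/2}).
\eeq
Now $|m(f_1)-m(f_2)|\le|f_1-f_2|_1$, and $m(w(t_0))$ is of order $\eps$. The method of characteristics gives
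\beq\label{ric}
\frac1{m(W_N(\lambda))}=\frac1{m(\cG_N)}-\lambda .
\eeq
Inserting these facts in (\ref{snap}), we find $\ln T_\eps=1/m(\cG_N)+O(\eps^{N-3/2})$. Apply this with $N+1$ in place of $N$. Since $1/m(\cG_{N+1})-1/m(\cG_N)=O(\eps^{N-1})$, formula (\ref{allorders}) follows.

\paragraph{The prefactor.} The set $\mathcal M$ is compact. As $\eps\to0$, the maximum points of $-(G+\eps G_2)_\xi$ stay bounded and accumulate only on $\mathcal M$. Evaluating at these points for an upper bound, and on $\mathcal M$ for a lower bound, we get
\[
m(G+\eps G_2)=M-\eps\min_{\mathcal M}\partial_\xi G_2+o(\eps).
\]
So (\ref{allorders}) with $N=2$ gives (\ref{K}).

Next, $P_2=G_2-\lambda GG_\xi$, so $G_2=\lim(p_2+\lambda GG_\xi)$ in $H^\infty$. Duhamel's formula gives
\[
p_2(\ln t)=-\tfrac12\int_0^t\cR\,U(-t')\partial_x(u_1^2)\,dt'.
\]
For $d=2$, and $f$ integrable together with its derivatives, (\ref{G}) becomes a Radon transform:
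\beq\label{radon}
(\cR\,U(-t')f)(\xi,\eta)=-\frac{1}{4\pi}\,\partial_\xi\int_{\RR^2}f(\xi-\eta\cdot y+t'|\eta|^2,y)\,dy .
\eeq
This proves (\ref{G2}) and completes part (c).

If $u$ solves (\ref{dKP}), so does $u(x/b,y/b,t/b)$ for $b>0$, and its lifespan is $bT_\eps$. By (\ref{radon}) its linear profile is $bG(\xi/b,\eta)$, which has the same $M$. Hence $K$ is multiplied by $b$, as stated in the Introduction. Note also that (\ref{match}) with $N=2$ gives
\[
w(t_0)-W_1(\lambda_0)=\eps^2G_2+o(\eps^2).
\]
Here $W_1$ is the approximation of \cite{MS}. Its relative error is thus of order $\eps$, rather than $1/t$, whenever $G_2\not\equiv0$, and in particular whenever $K\ne1$.

\paragraph{Proof of (d).} Let $N=4j+3$. Use (\ref{resc}) with $t_0=\eps^{-L}$, and put $g^\sharp=W_N(\lambda_0)/\eps$. Both $g$ and $g^\sharp$ are bounded in every $H^s$, and $|g-g^\sharp|_1=O(\eps^{N-1/2})$ by (\ref{match}).

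For $t_0\le t\le(1-\eps^j)T_\eps$ we have $\ln(T_\eps/t)\ge\eps^j$. By (\ref{snap}), both $1-\tau m(g)$ and $1-\tau m(g^\sharp)$ then exceed $1/\Lambda$, where $\Lambda=C\eps^{-j-1}$. If $L$ is large, Proposition \ref{approx} gives $|w/\eps-W|_1\le\eps^j$.

It remains to compare the Riemann-Hopf solutions $W$ and $W^\sharp=W_N/\eps$, with data $g$ and $g^\sharp$. The feet of their characteristics through a given point differ by at most $C\Lambda|g-g^\sharp|_0$. Since $\nabla W=\nabla g/(1+\tau g_\xi)$, evaluated at the foot,
\[
|W-W^\sharp|_1\le C\Lambda^3|g-g^\sharp|_1=O(\eps^{j-1/2}).
\]
Multiplying by $\eps$ gives the first claim of (d). The second follows from the first, from $t\max(-u_x)=m(w)$, and from (\ref{ric}) and (\ref{allorders}). Theorem \ref{main} is proved.

\paragraph{The Gaussian datum.} For $u_0=2e^{-(x^2+|y|^2)/4}$, the example of \cite{MS}, one has
\[
G=\frac{\xi}{(1+|\eta|^2)^{3/2}}\,e^{-\xi^2/4(1+|\eta|^2)},\qquad M=2e^{-3/2},\qquad \mathcal M=\{(\pm\sqrt6,0)\}.
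\]
The Fourier transform of $u_1$ in $x$ is $4\sqrt\pi\,z^{-1}e^{-k^2-|y|^2/4z}$, with $z=1+it/k$. Put $k=k_1+k_2$, $\omega=k/(k_1k_2)$ and $d\nu=e^{-k_1^2-k_2^2}dk_1dk_2$. Then
\[
\int u_1^2(\xi,y,t)\,dy=16\int\frac{e^{ik\xi}}{2+i\omega t}\,d\nu .
\]
Integrating in time and passing to the limit in (\ref{G2}) by dominated convergence, we get
\[
G_2(\xi,0)=\frac2\pi\int ikk_1k_2\,\ln\Big(\frac{i\omega}2\Big)e^{ik\xi}\,d\nu .
\]
Since $\ln(i\omega/2)=\ln|\omega/2|+\frac{i\pi}2\sign\omega$, we have $-\partial_\xi G_2(\pm\sqrt6,0)=\mathcal I_1\mp\mathcal I_2$, where
\[
\mathcal I_1=\frac2\pi\int k^2k_1k_2\ln\Big|\frac\omega2\Big|\cos(\sqrt6k)\,d\nu,\qquad
\mathcal I_2=\int k\,|kk_1k_2|\sin(\sqrt6k)\,d\nu .
\]
The Gaussian pulse therefore breaks at
\[
T_\eps=\exp\Big(\frac{e^{3/2}}{2\eps}-\frac{e^3}4\big(\mathcal I_1+|\mathcal I_2|\big)+o(1)\Big).
\]

\section{Geometric and analytic aspects of breaking under weak diffraction}

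We now prove Proposition \ref{approx} and Theorem \ref{stab}.

\subsection{Before breaking}

\begin{proof}[Proof of Proposition \ref{approx}]
Here $C$ depends only on $n$. On $[0,\tau_1]$ the characteristic map $\xi=\zeta+\tau g(\zeta,\eta)$ has Jacobian $1+\tau g_\xi\in[\Lambda^{-1},\Lambda^C]$. A derivative of $W$ of order at most $2n+2$ is a polynomial in $\tau$, the inverse Jacobian, and the derivatives of $g$ of order at most $2n+2$. Each of its terms contains at least one factor of the last kind, and these factors are bounded by $C\Lambda$ in $L^2\cap L^\infty$. Hence $\|W\|_{2n+2}\le\Lambda^C$. Since $W_\xi=g_\xi/(1+\tau g_\xi)$, we also have
\[
\int_0^{\tau_1}|W_\xi|_0\,d\tau\le\ln\frac{1+\tau_1\max g_\xi}{1-\tau_1m(g)}\le C\ln\Lambda .
\]

Put $v=U(\theta)W$. It has datum $g$ and solves (\ref{H}) with remainder $r=U(\theta)(Q_\theta-Q_0)(W,W)$. By Lemma \ref{mult} and the Sobolev embedding,
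\[
\|r\|_{n+1}+|v-W|_1\le\Lambda^C\Theta^{1/2},\qquad |v|_{n+2}\le\Lambda^C .
\]
In particular $\int_0^{\tau_1}|v_\xi|_0\,d\tau\le C\ln\Lambda$ if $q$ is large.

The difference $z=h-v$ vanishes at $\tau=0$ and satisfies
\[
z_\tau+\theta'Dz+zz_\xi+(vz)_\xi=-r .
\]
Write $\gamma\prec\beta$ if $|\gamma|<|\beta|$, or if $|\gamma|=|\beta|$ and $\partial^\gamma$ has fewer $\eta$-derivatives than $\partial^\beta$. For $|\beta|\le n+1$, Leibniz's rule writes $\partial^\beta(vz)_\xi$ as the sum of $v\,\partial^\beta z_\xi$, a constant multiple of $v_\xi\,\partial^\beta z$, and terms containing $\partial^\gamma z$ with $\gamma\prec\beta$. The energy identity, with the usual commutator estimate for $zz_\xi$, gives
\[
\frac d{d\tau}\|\partial^\beta z\|_0\le C|v_\xi|_0\|\partial^\beta z\|_0+\Lambda^C\sum_{\gamma\prec\beta}\|\partial^\gamma z\|_0+C\|z\|_{n+1}^2+\Lambda^C\Theta^{1/2}.
\]
This system is triangular, and the integrating factor of each equation is at most $\Lambda^C$. As long as $\|z\|_{n+1}\le\Theta^{1/4}$, induction along $\prec$ therefore gives $\|z\|_{n+1}\le\Lambda^C\Theta^{1/2}$. For large $q$ this improves the assumed bound by a factor of at least $2$. By continuity and (\ref{en}), the solution exists on $[0,\tau_1]$, and $|h-W|_1\le\Lambda^C\Theta^{1/2}\le\Theta^{1/4}$ there.
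\end{proof}

Under (\ref{hyp}), take $\Lambda=\Theta^{-1/q}$ and $\tau_1=(1-\Lambda^{-1})/m(g)$. We obtain
\beq\label{lower}
\tau_*>\frac1{m(g)}-B\,\Theta^{1/q}
\eeq
for small $\Theta$. This is one half of Theorem \ref{stab}.

\subsection{Ahead of the breaking point}

From now on we assume (\ref{hyp}) and write $m=m(g)$. Constants $C$ depend only on $n$ and $B$. Put $\sigma=\Theta^{1/q'}$, where $q'=q'(n)$ is large, and suppose that $\sigma$ is small in terms of $n$ and $B$.

\paragraph{Choice of a characteristic.} Let $-g_\xi$ attain its maximum at $(\zeta_*,\eta_0)$, and put $f(\zeta)=-g_\xi(\zeta,\eta_0)$. Let $\zeta_0$ maximize $f(\zeta)+\sigma\zeta/2B$ on $[\zeta_*,B]$, and put $m_0=f(\zeta_0)$. Then $m_0\ge m-\sigma>m/2$. By (\ref{hyp}), $|(\zeta_0,\eta_0)|<B$, so $\zeta_0\ne B$. Also $\zeta_0\ne\zeta_*$, because $f'(\zeta_*)=0$. Thus $f'(\zeta_0)=-\sigma/2B$. Moreover $f\le m_0$ on $[\zeta_0,B]$ by maximality, and on $[B,\infty)$ by (\ref{hyp}).

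Move the origin to $(\zeta_0,\eta_0)$. Then $-g_\xi\le m/2$ outside the ball of radius $2B$, and
\beq\label{point}
-g_\xi(0,0)=m_0,\qquad g_{\xi\xi}(0,0)=\frac\sigma{2B},\qquad -g_\xi(\zeta,0)\le m_0\ \text{ for }\zeta\ge0 .
\eeq
Set
\[
\tau_1=\frac1{m_0+\sigma^4},\qquad \rho=\sigma^5,\qquad A=\frac{4B}\rho,\qquad c_0=g(0,0).
\]
We assume that $\tau_*>\tau_1$, and will reach a contradiction in \S4.3.

\paragraph{A datum that breaks later.} Let $\Pi_j=\{\xi\ge-j\rho,\ |\eta|\le j\rho\}$. Choose a smooth function $\psi$ with values in $[0,1]$, equal to $0$ on $\Pi_1$ and to $1$ outside $\Pi_2$, whose derivatives of order $i$ are $O(\rho^{-i})$. Let $\chi$ be a fixed smooth cutoff, equal to $1$ on the ball of radius $2B$ and supported in the ball of radius $3B$. Define
\[
\tilde g=g-\sigma\chi\int_\xi^{3B}\psi(\zeta,\eta)\,d\zeta .
\]
Then $\tilde g=g$ on $\Pi_1\cup\{\xi\ge3B\}$. This set contains the cone
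\[
\Omega_0=\{\xi\ge-\rho+A|\eta|\}.
\]
Furthermore $|\tilde g_\xi|\le C$, $|\nabla\tilde g|\le C/\rho$ and $\|\tilde g\|_{3n+2}\le\rho^{-3n-2}$.

In the ball of radius $2B$ we have $-\tilde g_\xi=-g_\xi-\sigma\psi$. On $\Pi_2$ this is at most $m_0+C\rho$, by (\ref{point}). Off $\Pi_2$ it is at most $m-\sigma\le m_0$. Outside the ball, $-\tilde g_\xi\le m/2+C\sigma\le m_0$. Consequently
\[
1-\tau_1m(\tilde g)\ge\tau_1(\sigma^4-C\sigma^5)\ge\rho .
\]

Let $\tilde h$ and $\tilde W$ be the solutions of (\ref{H}) and of the Riemann-Hopf equation with datum $\tilde g$. For large $q'$, Proposition \ref{approx} applies with $\Lambda=\rho^{-3n-2}$. So both solutions exist on $[0,\tau_1]$. With $X(\zeta,\eta,\tau)=\zeta+\tau\tilde g(\zeta,\eta)$, we have there
\beq\label{tilde}
|\tilde h-\tilde W|_1\le\Theta^{1/4},\qquad \rho\le X_\zeta\le C,\qquad |\nabla\tilde W|\le C\rho^{-2}.
\eeq

\paragraph{The region where the two solutions agree.} Define
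\[
Z(\eta,\tau)=-\rho+A|\eta|+\frac\rho4\Big(\frac\tau{\tau_1}+\frac{\theta(\tau)}\Theta\Big),\qquad Y(\eta,\tau)=X(Z(\eta,\tau),\eta,\tau),
\]
and let $\Omega(\tau)=\{\xi\ge Y(\eta,\tau)\}$, so that $\Omega(0)=\Omega_0$. The function $Y$ is Lipschitz, with $|\nabla_\eta Y|\le CA$. On $\xi=Y$,
\[
Y_\tau=\tilde W+X_\zeta Z_\tau\ge\tilde W+\frac{\rho^2}{4\tau_1}+\frac{\rho^2}{4\Theta}\,\theta' .
\]
By (\ref{tilde}), and since $\theta'\ge0$, for large $q'$ this implies
\beq\label{space}
Y_\tau-\theta'|\nabla_\eta Y|^2\ge\tilde h+\frac{\rho^2}{8\tau_1}\qquad\text{on }\xi=Y .
\eeq

\begin{lemma}\label{dod}
$h=\tilde h$ on $\Omega(\tau)$ for $0\le\tau\le\tau_1$.
\end{lemma}

\begin{proof}
The difference $z=h-\tilde h$ solves $z_\tau+\theta'Dz=F$, where $F=-(\bar hz)_\xi$ and $\bar h=\tilde h+z/2$. Let $z^\nu$ and $F^\nu$ be the parts of $z$ and $F$ with frequencies $|k|\ge\nu>0$. Then $V=\partial_\xi^{-1}\nabla_\eta z^\nu$ belongs to $H^\infty$, and
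\[
\partial_\tau(z^\nu)^2+2\theta'\,\mathrm{div}_\eta(z^\nu V)-\theta'\partial_\xi|V|^2=2z^\nu F^\nu .
\]
Integration over $\Omega(\tau)$ gives
\begin{multline*}
\frac d{d\tau}\int_{\Omega}(z^\nu)^2=2\int_\Omega z^\nu F^\nu\\
-\int_{\xi=Y}\Big[(Y_\tau-\theta'|\nabla_\eta Y|^2)(z^\nu)^2+\theta'|V+z^\nu\nabla_\eta Y|^2\Big]d\eta .
\end{multline*}
We drop the last square, integrate in $\tau$, and let $\nu\to0$. The limit is legitimate: $z^\nu\to z$ and $F^\nu\to F$ in $C([0,\tau_1];H^1)$, and $\int_{\xi=Y}f^2d\eta\le2\|f\|_0\|f_\xi\|_0$ for all $f\in H^1$. Next,
\[
2\int_\Omega zF=\int_{\xi=Y}\bar hz^2\,d\eta-\int_\Omega\bar h_\xi z^2 .
\]
By (\ref{space}), the energy $E(\tau)=\int_{\Omega(\tau)}z^2$ therefore satisfies
\[
E(\tau'')-E(\tau')\le\int_{\tau'}^{\tau''}\Big[|\bar h_\xi|_0\,E+\int_{\xi=Y}\Big(\frac z2-\frac{\rho^2}{8\tau_1}\Big)z^2\,d\eta\Big]d\tau .
\]

We have $E(0)=0$. Let $\tau'$ be the largest time such that $E=0$ on $[0,\tau']$, and suppose that $\tau'<\tau_1$. Then $z=0$ on $\xi=Y$ at time $\tau'$. Since $z$ is uniformly continuous and $Y_\tau$ is bounded, $|z|\le\rho^2/4\tau_1$ on $\xi=Y$ for a short time after $\tau'$. During this time the boundary term is nonpositive, and Gronwall's inequality gives $E=0$. This contradicts the choice of $\tau'$.
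\end{proof}

Consider a point within distance $\sigma^{16}$ of $(c_0\tau,0)$. We have $Z(0,\tau)\le-\rho/2$ and $X(0,0,\tau)=c_0\tau$. So at this point
\[
Y(\eta,\tau)\le c_0\tau-\tfrac12\rho^2+CA\sigma^{16}\le c_0\tau-\sigma^{16},
\]
and the point lies in $\Omega(\tau)$. Since $\tilde W(c_0\tau,0,\tau)=c_0$, Lemma \ref{dod} and (\ref{tilde}) give
\beq\label{near}
|h-c_0|\le\Theta^{1/4}+C\rho^{-2}\sigma^{16}\le C\sigma^6
\eeq
at all such points, for $0\le\tau\le\tau_1$.

\subsection{After the Riemann-Hopf breaking time}

We compare the line $\xi=c_0\tau$ with a second line that overtakes it at time $\tau_1$:
\[
\xi=-\sigma^2+c_1\tau,\qquad c_1=c_0+\frac{\sigma^2}{\tau_1}.
\]
We have no pointwise information about $h$ on the second line, and convexity will make this unnecessary.

Let $J(\xi,\eta)\ge0$ be a smooth function with integral $1$, supported in the ball of radius $\sigma^{16}$, with $\|J\|_n\le C\sigma^{-24n}$. Put
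\[
J_0=J(\xi-c_0\tau,\eta),\qquad J_1=J(\xi+\sigma^2-c_1\tau,\eta),\qquad \varphi=\int_{-\infty}^\xi(J_1-J_0)\,d\xi' .
\]
Then $\varphi$ has compact support and vanishes at $\tau=\tau_1$. Its derivatives are $\varphi_\xi=J_1-J_0$ and $\varphi_\tau=c_0J_0-c_1J_1$. With $\langle\cdot,\cdot\rangle$ the $L^2$ product, (\ref{Q}) gives
\beq\label{weak}
\frac d{d\tau}\langle U(-\theta)h,\varphi\rangle=\langle h,U(\theta)\varphi_\tau\rangle+\tfrac12\langle h^2,U(\theta)\varphi_\xi\rangle .
\eeq

By (\ref{m1}), $|(U(\theta)-1)J|_0\le C\sigma^{-24n}\Theta^{1/2}$. By unitarity,
\[
\|(U(\theta)-1)J\|_0^2=-2\langle(U(\theta)-1)J,J\rangle\le2\,|(U(\theta)-1)J|_0 .
\]
The same bounds hold for the translates $J_0$ and $J_1$. Since $\|h\|_0=\|g\|_0\le B$, removing $U(\theta)$ from the right side of (\ref{weak}) changes it by at most $\sigma^8$, if $q'$ is large. What remains is
\[
\tfrac12\langle(h-c_1)^2,J_1\rangle-\tfrac12\langle(h-c_0)^2,J_0\rangle-\tfrac12(c_1^2-c_0^2).
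\]
The first term is nonnegative. The second is $O(\sigma^{12})$ by (\ref{near}). Integrating (\ref{weak}) over $[0,\tau_1]$, we obtain the Hopf-Lax type inequality
\beq\label{HL}
\langle g,\varphi(0)\rangle\le\frac{\tau_1}2(c_1^2-c_0^2)+C\sigma^8\le c_0\sigma^2+\frac{m_0}2\sigma^4+C\sigma^8 ,
\eeq
where the last step uses $1/\tau_1=m_0+\sigma^4$.

On the other hand, $\varphi(0)=\int_0^{\sigma^2}J(\xi+\zeta,\eta)\,d\zeta$. Taylor's formula and (\ref{point}) give
\[
\langle g,\varphi(0)\rangle=\int_0^{\sigma^2}g(-\zeta,0)\,d\zeta+O(\sigma^{18})
=c_0\sigma^2+\frac{m_0}2\sigma^4+\frac{\sigma^7}{12B}+O(\sigma^8).
\]
For small $\sigma$ this contradicts (\ref{HL}). Hence
\[
\tau_*\le\tau_1\le\frac1{m-\sigma}\le\frac1m+C\,\Theta^{1/q'} .
\]
Together with (\ref{lower}), this proves Theorem \ref{stab}, with $\alpha=\min(1/q,1/q',1/2)$. \qed

\end{document}
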